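\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\find}{f^{\mathrm{ind}}_{k-1}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Intersection patterns of planar sets via edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a finite family of planar sets, and write $f_i$ for the number of its
intersecting $(i+1)$-tuples. Fix $k\ge 2$ and $b\ge 1$. Suppose that $f_{k+1}=0$ and that
every intersection of $k$ or $k+1$ of the sets has at most $b$ path-connected components,
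each of them open or a single point. We give a short proof that $f_k\le cf_{k-1}$, where
$c$ depends only on $b$ and $k$. Kalai and Pat\'akov\'a proved this for $b=1$, and for open
intersections when $k>2b$. We obtain their constant in the first case and a smaller one in
the second, and we no longer need $k>2b$. In place of their redrawing procedure we choose a
smallest labelled planar graph. The same proof works on compact surfaces.
\end{abstract}

\section{Introduction}

Let $\A=\{A_1,\ldots,A_n\}$ be a family of sets. For $\sigma\subseteq[n]$ we abbreviate
$\bigcap_{i\in\sigma}A_i$ to $A_\sigma$. The sets $\sigma$ with $A_\sigma\ne\emptyset$ form
the \emph{nerve} $N$ of $\A$. We write $f_k(\A)$ for the number of $(k+1)$-element members
of $N$, and $\find(\A)$ for the number of $k$-element sets contained in at least one of
these. Thus $\find(\A)\le f_{k-1}(\A)\le\binom nk$.

For convex sets, the vanishing of one of the numbers $f_k$ constrains the others. Helly's
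theorem is the first result of this kind, and the upper bound theorem of
Kalai~\cite{Kal84} and Eckhoff~\cite{Eck85} gives the exact bounds. For instance, if no
four of $n$ convex sets in the plane meet, then at most $\binom{n-1}{2}$ triples do.

Kalai and Meshulam conjectured that much of this theory survives when convexity is replaced
by a bound on the topological complexity of the intersections; see~\cite{ABG26} for a
recent account. In the plane it is enough to control the number of components.

\begin{theorem}[Kalai and Pat\'akov\'a \cite{KP20}]\label{t:KP}
Let $k\ge 2$, and let $\A$ be a finite family of subsets of $\R^2$ with $f_{k+1}(\A)=0$.
\begin{enumerate}[label=(\alph*)]
\item If every non-empty intersection of $k$ or $k+1$ members of $\A$ is a point or an open
path-connected set, then $f_k(\A)\le\frac{4k+1}{4k^2-7k+1}\find(\A)$.
\item If $b\ge 2$, $k>2b$, and every intersection of $k$ or $k+1$ members of $\A$ is an
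open set with at most $b$ path-connected components, then
$f_k(\A)\le\frac{b}{k-2b}\find(\A)$.
\end{enumerate}
On a compact surface, either hypothesis gives $f_k(\A)\le c_1\find(\A)+c_2$, with $c_1,c_2$
depending only on $k$, $b$ and the surface.
\end{theorem}

Pat\'akov\'a~\cite{Pat19} used this result to prove a fractional Helly theorem on surfaces.
Kalai and Pat\'akov\'a expected a bound like (b) to hold for every $k\ge 2$. The
stepping-up theorem of Goaoc, Holmsen and Pat\'akov\'a~\cite{GHP21} points the same way,
since its range of $k$ does not depend on $b$, but it concerns positive densities and does
not give a linear bound.

The aim of this note is to prove all of Theorem~\ref{t:KP} by one short argument, which
also covers the missing range $2\le k\le 2b$ (see Theorems~\ref{t:main}
and~\ref{t:surface}).

\section{New results}\label{s:results}

\begin{theorem}\label{t:main}
Fix integers $b\ge 1$ and $k\ge 2$, and put $s=b(k+2)-2$. Suppose that a family
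$\A=\{A_1,\ldots,A_n\}$ of subsets of $\R^2$ has the following two properties:
\begin{enumerate}[label=(\roman*)]
\item $f_{k+1}(\A)=0$;\label{c:depth}
\item whenever $|\rho|\in\{k,k+1\}$, the set $A_\rho$ has at most $b$ path-connected
components, and each of them is open or a single point.\label{c:comp}
\end{enumerate}
Then
\[
 f_k(\A)\le c\,\find(\A),\qquad\text{where}\quad c=\frac{b(4s+1)}{(k-2)(4s+1)+3}.
\]
\end{theorem}

For $b=1$ we have $s=k$ and $c=\frac{4k+1}{4k^2-7k+1}$, which is Theorem~\ref{t:KP}(a). For
$k\ge 3$ we have $c<\frac{b}{k-2}$, which improves Theorem~\ref{t:KP}(b). For $k=2$ the
constant is $b(16b-7)/3$. To our knowledge, no linear bound was known when $b\ge 2$ and
$k\le 2b$.

\smallskip
Next let $M$ be a compact surface, possibly disconnected or with boundary. Closing its
boundary circles by discs and taking the connected sum of the components, we get a closed
connected surface $S$. Let $g=2-\chi(S)\ge 0$ be the Euler genus of $S$.

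\begin{theorem}\label{t:surface}
Fix integers $b\ge 1$ and $k\ge 2$, and put $s=b(k+2)-2+g$. Every finite family $\A$ of
subsets of $M$ with properties \ref{c:depth} and \ref{c:comp} satisfies
\[
 f_k(\A)\le\frac{4s+1}{(k-2)(4s+1)+3}\,\bigl(b\,\find(\A)+3g\bigr).
\]
\end{theorem}

\heading{Discussion on the proof.}
The overall plan is that of~\cite{KP20}: find a planar graph that is a union of forests,
one for each intersecting $k$-tuple, and count its edges in two ways. In~\cite{KP20} the
forests are drawn first. Their crossings are then removed one at a time by rerouting edges,
and for $b\ge 2$ the resulting multiple edges have to be estimated. We never remove a
crossing. We declare it a vertex, label each vertex by the sets containing it, and pass to
a smallest labelled planar graph with the relevant connectivity properties. Minimality
alone makes this graph a simple union of forests, for every $b$.

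The idea of grouping triangles by $(k+2)$-element sets also comes from~\cite{KP20}, and
Lemma~\ref{l:edges} is a variant of the edge bound proved there. We prove it using face
boundaries modulo $2$, as in the easy half of Mac Lane's planarity criterion~\cite{Mac37}.
This avoids the case analysis of faces and the separate treatment of small graphs.
Holmsen, Kim and Lee~\cite{HKL19} earlier encoded planar sets by induced subgraphs of a
planar graph. Edge contraction is a familiar tool for building supports of hypergraphs,
that is, graphs in which prescribed vertex sets induce connected subgraphs; see, e.g.,
Raman and Singh~\cite{RS23}.

\heading{Discussion on the constants.}
We do not claim that the constants are optimal. For $b=1$ and $k=2$ we get $c=3$, as
in~\cite{KP20}, and the construction given there shows that $c$ cannot be less than $5/3$.

\heading{Organization of the paper:}
Section~\ref{s:plane} contains the proof of Theorem~\ref{t:main}.
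Section~\ref{s:surface} makes the few changes needed for Theorem~\ref{t:surface}.

\section{Intersections in the plane}\label{s:plane}

We may assume that $f_k(\A)\ge 1$. Throughout the proof, $\tau$ denotes a subset of $[n]$
of size $k$, $\sigma$ a subset of size $k+1$, and $\rho$ a subset of either size.

Let $G$ be a finite planar graph, with loops and parallel edges allowed, in which each
vertex $x$ has a \emph{label} $\lambda(x)\subseteq[n]$. Let $G_\rho$ be the subgraph
induced by the vertices whose labels contain $\rho$. We call $G$ a \emph{model} if
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item every label is a member of $N$ of size $k$ or $k+1$, and every member of $N$ of size
$k+1$ occurs as a label;\label{m:labels}
\item every $G_\rho$ has at most $b$ components.\label{m:comp}
\end{enumerate}

\heading{Embeddability.} We first draw a model inside $\bigcup\A$.

\begin{observation}\label{o:exists}
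A model exists.
\end{observation}

\begin{proof}
By \ref{c:depth}, the sets $A_\sigma$ are pairwise disjoint. By \ref{c:comp}, any two
points of a path-connected component of $A_\rho$ are joined by a polygonal path in
$A_\rho$, possibly a one-point path. Let $W$ consist of one point from each path-connected
component of each $A_\sigma$. We draw polygonal paths in two rounds. After each round we
view the drawing as a plane graph. Its vertices are the points of $W$, the ends of the
segments drawn so far, and the points in which two of these segments cross.
\begin{enumerate}
\item For every $\tau$, join inside $A_\tau$ every two points of $W$ that lie in the same
path-connected component of $A_\tau$.
\item Whenever a vertex of the first-round graph lies in some $A_\sigma$, join it to $W$
inside $A_\sigma$.
\end{enumerate}
Let $G$ be the final graph, and put $\lambda(x)=\{i\colon x\in A_i\}$. Then \ref{m:labels}
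holds by \ref{c:depth} and the choice of $W$. A drawn path contained in $A_\rho$ is a walk
in $G_\rho$.

Every vertex $x$ lies on a drawn path that is contained in $A_{\lambda(x)}$ and ends in
$W$. Indeed, if $|\lambda(x)|=k$, then $x$ lies on a first-round path, necessarily one
drawn for $\tau=\lambda(x)$. If $|\lambda(x)|=k+1$, then $x$ lies on a second-round path,
because it either received its own path or was created in the second round. That path was
necessarily drawn for $\sigma=\lambda(x)$.

It follows that every component of $G_\rho$ meets $W$. Two points of $W$ in the same
path-connected component of $A_\rho$ are equal if $|\rho|=k+1$, and are joined in $G_\rho$
if $|\rho|=k$. So \ref{m:comp} follows from \ref{c:comp}.
\end{proof}

\heading{Contraction.}
From now on, $G$ is a model with $v$ vertices and $e$ edges, chosen so that $v+e$ is as
small as possible.

\begin{prop}\label{p:minimal}
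The graph $G$ is simple. Each label has size $k+1$ and occurs at most $b$ times. For each
edge $xy$, the set $\tau=\lambda(x)\cap\lambda(y)$ has size $k$, and $xy$ is a bridge of
$G_\tau$.
\end{prop}

\begin{proof}
Let $xy$ be an edge. Deleting it must violate \ref{m:comp}, so it is a bridge of some
$G_\rho$. Since $G_\rho$ is induced, $xy$ is neither a loop nor parallel to another edge.

Suppose that $\lambda(x)\subseteq\lambda(y)$. Contract $xy$ and give the new vertex the
label $\lambda(y)$. This preserves planarity and \ref{m:labels}. Each of the subgraphs in
\ref{m:comp} contained both $x$ and $y$, or only $y$, or neither. Accordingly, it has an
edge contracted, or it keeps its vertices and possibly gains edges, or it is unchanged. Its
number of components does not grow, so we have a smaller model, a contradiction.

By symmetry, $\lambda(x)$ and $\lambda(y)$ are incomparable, so both properly contain
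$\rho$. Hence both have size $k+1$, and their intersection is $\rho$, of size $k$. In
particular, a vertex with a label of size $k$ would be isolated and could be deleted, so
there is none. Finally, $G_\sigma$ has no edges, so by \ref{m:comp} it has at most $b$
vertices.
\end{proof}

Thus each vertex lies in exactly $k+1$ of the graphs $G_\tau$, and each edge in exactly
one. By \ref{m:labels}, $v\ge f_k(\A)$ and exactly $\find(\A)$ of the graphs $G_\tau$ are
non-empty. Summing the inequalities $|E(G_\tau)|\ge|V(G_\tau)|-b$ over these, we get
\begin{equation}\label{e:lower}
 e\ge(k+1)v-b\,\find(\A).
\end{equation}

\heading{Proof of Theorem \ref{t:KP}(b).}
A simple planar graph has $e\le 3v$. So for every $k\ge 3$, inequality \eqref{e:lower}
already gives $f_k(\A)\le v\le\frac{b}{k-2}\find(\A)$. \qed

\heading{The full proof of Theorem \ref{t:main}.}
To reach $k=2$ and the stated constant, we improve on $e\le 3v$ by the following lemma,
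which is proved at the end of the section.

\begin{lemma}\label{l:edges}
Let $s\ge 1$, and consider a simple planar graph with $v\ge 1$ vertices and $e$ edges.
Suppose that its edges are coloured so that every triangle is monochromatic and no colour
is used more than $3s$ times. Then $e\le\frac{12s}{4s+1}(v-1)$.
\end{lemma}

Colour each edge $xy$ of $G$ by the $(k+2)$-element set $\lambda(x)\cup\lambda(y)$. Let
$xyz$ be a triangle. If $\lambda(z)$ had an element $i\notin\lambda(x)\cup\lambda(y)$, then
$\tau=\lambda(z)\setminus\{i\}$ would equal both $\lambda(x)\cap\lambda(z)$ and
$\lambda(y)\cap\lambda(z)$. The whole triangle would then lie in $G_\tau$, although $xz$ is
a bridge of $G_\tau$. So $xy$ has colour $\lambda(x)\cup\lambda(y)\cup\lambda(z)$, and by
symmetry so do $xz$ and $yz$.

A colour contains at most $k+2$ labels, and each label occurs at most $b$ times. Hence the
edges of one colour form a simple planar graph on at most $b(k+2)=s+2$ vertices, and there
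are at most $3s$ of them. Lemma~\ref{l:edges} and \eqref{e:lower} now give
\[
 (k+1)v-b\,\find(\A)\le e\le\Bigl(3-\frac{3}{4s+1}\Bigr)v.
\]
Therefore $\bigl(k-2+\frac{3}{4s+1}\bigr)v\le b\,\find(\A)$. Since $f_k(\A)\le v$, this is
Theorem~\ref{t:main}. \qed

\heading{Planar graphs.} Only the lemma is left.

\begin{proof}[Proof of Lemma \ref{l:edges}]
Fix a polygonal drawing with $r$ bounded faces. By Euler's formula, $r\ge e-v+1$. For a
non-empty set $\F$ of bounded faces, let $\partial\F$ be the set of edges having a face
from $\F$ on exactly one side. This set is non-empty, as a curve that avoids the vertices
and leads from $\F$ to the outer face must cross it. It has even degree at every vertex, as
one sees by walking around the vertex. So $\partial\F$ contains a cycle. It therefore has
at least three edges, and if it has exactly three, then it is a triangle.

Write $\partial F$ for $\partial\{F\}$, and let $t$ be the number of bounded faces $F$ for
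which $\partial F$ is a triangle. An edge lies in $\partial F$ for at most two faces $F$,
so
\begin{equation}\label{e:faces}
 2e\ge 3t+4(r-t)=4r-t.
\end{equation}
Take a colour used on $e'$ edges, and let $\F$ be the set of bounded faces $F$ for which
$\partial F$ is a triangle of this colour. Suppose that $\F\neq\emptyset$. Each of the $e'$
edges lies in $\partial F$ for at most two $F\in\F$. At least three of them, namely those
in $\partial\F$, do so for only one. As $e'\le 3s$, we get
\[
 3|\F|\le 2e'-3\le(2-1/s)\,e'.
\]
The inequality $3|\F|\le(2-1/s)e'$ is trivially true for $\F=\emptyset$ as well, so summing
over the colours gives $3t\le(2-1/s)e$. Together with \eqref{e:faces},
\[
 12(e-v+1)\le 12r\le 6e+3t\le(8-1/s)\,e,
\]
that is, $(4+1/s)\,e\le 12(v-1)$.
\end{proof}

\section{The case of a surface}\label{s:surface}

Let $M$, $S$ and $g$ be as in Section~\ref{s:results}. A graph drawn polygonally in $M$
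embeds in $S$, because the discs removed for the connected sum can be chosen to miss it. We
use three standard facts about graphs in $S$; see~\cite{MT01}.
\begin{itemize}
\item Embeddability in $S$ is preserved by deleting and contracting edges.
\item An embedding with $v\ge 1$ vertices, $e$ edges and $f$ faces satisfies
$v-e+f\ge 2-g$. (Equality holds for cellular embeddings. Any embedding can be made cellular
by adding edges, each of which raises $f$ by at most one.)
\item A simple graph on $m\ge 3$ vertices that embeds in $S$ has at most $3(m-2+g)$ edges.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:surface}]
Again assume that $f_k(\A)\ge 1$, and replace ``planar'' by ``embeddable in $S$'' in the
definition of a model. Fix a triangulation of $M$, and let a segment mean a straight
segment within one of its triangles. Connected open subsets of $M$ are polygonally
connected, and a finite union of segments is a graph. So Observation~\ref{o:exists},
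Proposition~\ref{p:minimal} and \eqref{e:lower} hold with the same proofs.

As before, every triangle of $G$ is monochromatic, and the edges of one colour span at most
$b(k+2)$ vertices. Each colour is therefore used at most $3(b(k+2)-2+g)=3s$ times.

In the proof of Lemma~\ref{l:edges}, let an arbitrary face play the part of the outer face,
and let the other faces play the part of the bounded ones. The curve used there exists
because $S$ is connected. The only change is that now $r\ge e-v+1-g$, so the conclusion
becomes $e\le\frac{12s}{4s+1}(v-1+g)$. By \eqref{e:lower},
\[
 (k+1)v-b\,\find(\A)\le e\le\Bigl(3-\frac{3}{4s+1}\Bigr)v+3g,
\]
and the theorem follows from $f_k(\A)\le v$.
\end{proof}

\end{document}
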